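# Complete Localization of the Universe Volume in Quantum Metric $f(R)$ Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the canonical quantum dynamics of flat isotropic and Bianchi I universes in metric $f(R)$ gravity, with the Jordan-frame scalar $\xi=f'(R)$ as a clock. Numerical work has suggested that Gaussian packets localize temporarily in the volume as the universe expands. We first show that, without potentials, unitary evolution changes the width in $\ln a^2$ by at most $\ln 2$. We then restore the potential of $\xi$ and a fluid, for instance the thermal bath. For $f\propto R^n$ in an explicit range of $n$, we prove that every finite-energy solution of the Wheeler–DeWitt equation localizes completely and permanently in the volume. Under a further explicit inequality we obtain the exact late-time form of every solution, whose width vanishes as a computable power of $\xi$. The inflaton momentum and the anisotropies are arbitrary. Finally, we treat a cosmological constant non-perturbatively. With the potential neglected, it stops the spreading, also in Bianchi I, but leaves a non-zero width. In the Starobinsky model it drives every state to the de Sitter point.

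## I. Introduction

Metric $f(R)$ gravity contains one more degree of freedom than General Relativity. In the Jordan frame this is a non-minimally coupled scalar $\xi$ [1], which supplies quantum cosmology with an internal clock. The clock was used for the Wheeler–DeWitt (WDW) equation in [2], and more recently in polymer quantization [3].

De Angelis, Figurato and Montani [4] applied it to the isotropic universe with a massless scalar field, neglecting all potentials. They found numerically that Gaussian packets narrow in the volume up to a critical time and then spread. They proposed this as a spontaneous classicalization, suggested that a cosmological constant would make it last, and left the role of radiation open. De Angelis and Montani [5] added the cosmological constant to first order, again numerically. They reported stable localization in the isotropic case but renewed spreading in Bianchi I. The evidence so far therefore concerns particular packets, finite time intervals and truncated Hamiltonians.

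Here we prove a stronger form of the proposal. For $f\propto R^n$ with a fluid, in the range (8) below, the distribution of $\ln a^2$ at given $\xi$ shrinks to a point as the universe expands. This holds for every state of finite energy, and the point does not depend on the state. With radiation the range is $1<n<(4+\sqrt6)/5\simeq1.290$, and for $1<n<1.283$ the width is exactly of order $a^{-(2-n)/2n}$. The main result is stated in Eqs. (30) and (31). The same method settles the late-time effect of the cosmological constant in the models of [4, 5].

Several ingredients are known. The packet settles on the classical scaling solution of $R^n$ gravity [6], which for radiation is the Einstein-frame attractor of [7]. Oscillator-like WDW packets were constructed in an adiabatic approximation by Kiefer [8]. Our limiting dynamics is the Caldirola–Kanai oscillator [9], and the descent of a damped Schrödinger particle to the minimum of a potential is studied in [10]. We also use Morawetz multipliers and Cook's method [11]. What is new, to our knowledge, is the control of all solutions of the full WDW equation, with no semiclassical, adiabatic or Gaussian assumption.

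The paper is organized as follows. Sections II and III set up the action and the constraint. Section IV bounds the localization available without potentials. Section V proves the main result and then discusses inflation. Section VI contains our conclusions.

## II. Metric $f(R)$ gravity in the Jordan frame

We use units $\hbar=c=1$, $8\pi G=3$, with $R>0$ in de Sitter space. For $f''\neq0$, the $f(R)$ action is equivalent to [1]

$$S_J=\frac16\int d^4x\sqrt{-g}\,[\xi R-V(\xi)]+S_M,\qquad \xi=f'(R),\quad V=\xi R-f. \tag{1}$$

We take $\xi>0$. Variation of $\xi$ gives $R=dV/d\xi$. For $f\propto R^n$ with $n>1$, the potential is $V=V_0\xi^s$, with $V_0>0$ and $s=n/(n-1)$.

## III. Hamiltonian formulation of the homogeneous dynamics

Consider a Bianchi I universe of unit coordinate volume, with lapse $N$ and spatial metric

$$e^{\alpha}\,\mathrm{diag}\big(e^{\beta_++\sqrt3\beta_-},\,e^{\beta_+-\sqrt3\beta_-},\,e^{-2\beta_+}\big),\qquad \alpha=\ln a^2 .$$

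It contains a massless field $\phi$, representing the kinetic part of the inflaton, and a fluid of density $\rho(\alpha)$. With $\tau=\ln\xi$ and a constant rescaling of $\phi$, the Lagrangian is

$$\mathcal L=\frac{\xi e^{3\alpha/2}}{4N}\Big(-\dot\alpha^2-2\dot\alpha\dot\tau+\dot\beta_+^2+\dot\beta_-^2+\frac{\dot\phi^2}{\xi}\Big)-Ne^{3\alpha/2}\Big(\frac V6+\rho\Big). \tag{2}$$

The Hamiltonian constraint is then

$$p_\tau^2-2p_\alpha p_\tau+p_+^2+p_-^2+\xi p_\phi^2+\xi e^{3\alpha}\Big(\frac V6+\rho\Big)=0. \tag{3}$$

After a Fourier transform in $\beta_\pm$ and $\phi$, the WDW equation reads

$$\Big[\partial_\tau(2\partial_\alpha-\partial_\tau)+k_+^2+k_-^2+\xi k_\phi^2+\xi e^{3\alpha}\Big(\frac V6+\rho\Big)\Big]\Psi=0. \tag{4}$$

The isotropic model is obtained by omitting $\beta_\pm$ and setting $k_\pm=0$.

## IV. Schrödinger dynamics in the potential-free case

The model of [4] is the isotropic one with $V=\rho=0$, where the constraint is solved before quantizing:

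$$i\partial_\tau\psi=-\Big(p_\alpha+\sqrt{p_\alpha^2-\xi p_\phi^2}\Big)\psi. \tag{5}$$

The universe expands as $\xi$ decreases. Take any packet that at $\xi_0$ is supported in $p_\alpha>\sqrt{\xi_0}\,|p_\phi|$. In this region the root is real and (5) continues the non-trivial vacuum branch, so the evolution is unitary for all $\xi\le\xi_0$.

Let $u=(1-\xi p_\phi^2/p_\alpha^2)^{1/2}$. The Heisenberg equation $d\alpha/d\tau=-1-1/u$ integrates to

$$\alpha(\xi)=\alpha(\xi_0)-2\ln\frac{\xi}{\xi_0}+2\ln\frac{1+u(\xi)}{1+u(\xi_0)}. \tag{6}$$

The last operator has spectrum in $[0,2\ln2]$, so its standard deviation is at most $\ln 2$. Moreover, $p_\alpha$ is conserved. The triangle inequality and the uncertainty relation give, for the standard deviation $\Sigma_\alpha$,

$$|\Sigma_\alpha(\xi)-\Sigma_\alpha(\xi_0)|\le\ln2,\qquad \Sigma_\alpha(\xi)\ge\frac1{2\Delta p_\alpha}. \tag{7}$$

Complete localization is thus impossible in this regime. The larger variations reported in [4] refer to packets that also contain modes with $p_\alpha<0$ or with an imaginary root.

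Once potentials are included, the argument of the root again has no definite sign. We therefore work with Eq. (4), for which turning points of $\xi$ cause no difficulty.

## V. Quantum dynamics in the presence of potential and matter

### A. Normal form

Let $V=V_0\xi^s$ and $\rho=\rho_0e^{-g\alpha}$, where $\rho_0>0$ and $g=\frac32(1+w)$ for the equation of state $p=w\rho$. Radiation has $g=2$. We assume

$$0<g\le2,\qquad s^2-(2+g)s-g>0. \tag{8}$$

This implies $s>2+g\ge2g$. Every $n\in(1,2)$ satisfies (8) for small enough $g$. Define

$$L=(3-g)s-g,\qquad \mu=\frac{2s(s-2g)}{L},\qquad q=\frac{g+(2-g)s}{s(s-2g)}. \tag{9}$$

By (8), $L>0$ and $0<q<1$. We introduce the coordinates

$$T=\frac{(s-g)\alpha+s\tau}{\mu}+\text{const},\qquad x=\frac{g\alpha+s\tau}{\mu}+\text{const}. \tag{10}$$

The differential operator in (4) becomes $s(s-2g)\mu^{-2}(\partial_T^2-\partial_x^2)$. The fluid term is proportional to $e^{2T-q\mu x}$, and the potential term to $e^{2T+(1-q)\mu x}$. The two constants in (10) allow us to normalize their coefficients.

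Set $\eta=e^T$ and $\Psi=\eta^{-1/2}Y$. From now on a prime denotes $\partial_\eta$. Equation (4) is exactly

$$Y''+(1+B)Y=0,\qquad B=-\eta^{-2}\partial_x^2+U(x)+S(\eta,x), \tag{11}$$

$$U=(1-q)e^{-q\mu x}+qe^{(1-q)\mu x}-1. \tag{12}$$

Near its minimum $U=\omega^2x^2+O(x^3)$, where

$$\omega^2=\frac{2\,[g+(2-g)s]\,[s^2-(2+g)s-g]}{L^2}. \tag{13}$$

The line $x=0$, on which $V/6\rho=q/(1-q)$, is the classical scaling solution $a\propto t^{n/g}$ [6].

In subsections B and C we use only that $U$ is smooth and that

$$U(0)=0,\qquad xU_x>0\ \ (x\ne0),\qquad S=\frac1{4\eta^2}+\sum_ic_i\,\eta^{-\nu_i}e^{\lambda_ix}, \tag{14}$$

where the sum is finite, $c_i\ge0$ and $\nu_i>0$. The anisotropies contribute a term with $\nu=2$, and $\phi$ a term with $\nu=2+2g/L$. Further fluids with $\tilde g>g$ may be added, and have $\nu=2s(\tilde g-g)/L$.

For real $Y$, put $W=1+U+S$ and

$$\mathcal E=Y'^2+\eta^{-2}Y_x^2+WY^2,\qquad \mathcal M=-\frac2\eta Y'Y_x,\qquad \mathcal D=2\eta^{-2}Y_x^2-\eta S'Y^2. \tag{15}$$

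Differentiating and using (11), we obtain

$$\eta\mathcal E'=-\mathcal M_x-\mathcal D, \tag{16a}$$

$$\eta\mathcal M'=-\mathcal M-(\mathcal E-2WY^2)_x-W_xY^2, \tag{16b}$$

$$\mathcal E-2WY^2=(YY')'+2\eta^{-2}Y_x^2-\tfrac12\eta^{-2}(Y^2)_{xx}. \tag{16c}$$

Let $E=\int\mathcal E\,dx$ and $D=\int\mathcal D\,dx\ge0$. By (16a), $E$ is non-increasing and $\int^\infty D\,d\eta/\eta<\infty$. By (14), the integrals of $\eta^{-2}Y^2$, $SY^2$ and $|S_x|Y^2$ are at most $CD$. Here and below, $C$ denotes constants independent of $\eta$.

For complex $Y$ we add the energies of the real and imaginary parts, and for a packet we also integrate over $(k_\pm,k_\phi)$. A **state** is any non-zero solution with $E<\infty$ at some initial $\eta_0$. This includes all Gaussian Cauchy data. Its expanding and contracting amplitudes are

$$Z_{\rm e}=\frac{Y+iY'}{\sqrt2},\qquad Z_{\rm c}=\frac{\bar Y+i\bar Y'}{\sqrt2},\qquad |Z_{\rm e}|^2-|Z_{\rm c}|^2=-2\,\mathrm{Im}(\bar\Psi\partial_T\Psi). \tag{17}$$

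The last expression is the density of the conserved Klein–Gordon charge $Q$. The sum $\|Z_{\rm e}\|^2+\|Z_{\rm c}\|^2$ of the squared $L^2$ norms is at most $E$. It also stays away from zero, since $Y$ has a constant non-zero Wronskian with some other state.

It suffices to prove the limits below for one real Fourier mode with smooth, compactly supported data. Linearity, density of such data, the bound $E(\eta)\le E(\eta_0)$ and dominated convergence in $k$ then extend them to all states. These solutions remain smooth and compactly supported in $x$, which justifies every integration by parts. We write

$$[\![A]\!]_\eta=\frac1\eta\int_\eta^{2\eta}A(\tilde\eta)\,d\tilde\eta$$

for time averages. In particular, $[\![D]\!]_\eta\to0$.

### B. Localization of an arbitrary state

We show that, under (14), *every state satisfies*

$$\lim_{\eta\to\infty}\int_{|x|>\varepsilon}\mathcal E\,dx=0\qquad\text{for all }\varepsilon>0. \tag{18}$$

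Let $\vartheta(x)\ge0$ be smooth, with $\vartheta_x$ compactly supported and $x\vartheta_x\ge0$. Let $|\vartheta|_*$ be the largest supremum norm of its first four derivatives. Define

$$G=\int\big(\vartheta\mathcal E+\vartheta_x\mathcal M-\eta^{-1}\vartheta_{xx}YY'\big)dx .$$

When we differentiate using (16), the terms in $\mathcal M$ and $(YY')'$ cancel:

$$\eta G'=-\int(\vartheta\mathcal D+\vartheta_xU_xY^2)\,dx+\int\Big(\frac{2\vartheta_{xx}Y_x^2}{\eta^2}-\frac{\vartheta_{xxxx}Y^2}{2\eta^2}-\vartheta_xS_xY^2+\frac{\vartheta_{xx}YY'}{\eta}\Big)dx. \tag{19}$$

The last integral is bounded by $C|\vartheta|_*(D+\eta^{-1})$, which is integrable against $d\eta/\eta$. Also $|G-\int\vartheta\mathcal E\,dx|\le C|\vartheta|_*$. Hence

$$\int\vartheta\,\mathcal E(\eta)\,dx+\int_{\eta_0}^\eta\frac{d\tilde\eta}{\tilde\eta}\int\vartheta_xU_xY^2dx\le\int\vartheta\,\mathcal E(\eta_0)\,dx+C|\vartheta|_*, \tag{20}$$

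and both terms on the left are non-negative.

First, take $\vartheta=\vartheta_1(x/r)$, with $\vartheta_1=0$ on $[-1,1]$ and $\vartheta_1=1$ outside $[-2,2]$. For large $r$, Eq. (20) gives

$$\sup_\eta\int_{|x|>2r}\mathcal E\,dx\le C/r. \tag{21}$$

No energy escapes to infinity. This step requires only $xU_x\geq0$.

Second, let $\gamma\ge0$ be smooth with compact support away from $x=0$, and put $E_\gamma=\int\gamma\mathcal E\,dx$. Choose $\vartheta$ with $\vartheta_x\ne0$ on that support. Then (20) shows that $\int\gamma WY^2dx$ is integrable against $d\eta/\eta$. We now average (16c) with weight $\gamma$. The total derivative contributes $O(1/\eta)$, so $[\![E_\gamma]\!]_\eta\to0$.

Finally, (16a) gives $\eta E_\gamma'\le CD^{1/2}$, and therefore

$$E_\gamma(2\eta)\le[\![E_\gamma]\!]_\eta+C[\![D]\!]_\eta^{1/2}\to0 .$$

Together with (21), this proves (18).

### C. Exact late-time regime

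Assume in addition that $\omega>1/2$ and that all $\nu_i>1$. The second condition always holds for the anisotropies and for $\phi$. With $y=\sqrt\eta\,x$ and $p=-i\partial_y$, define

$$h=\tfrac12\big(p+\tfrac y2\big)^2+\tfrac12\big(\omega^2-\tfrac14\big)y^2,\qquad(\Gamma_\eta\chi)(x)=\eta^{1/4}\chi(\sqrt\eta\,x). \tag{22}$$

Thus $h$ is an oscillator of frequency $\Omega=(\omega^2-\frac14)^{1/2}$, and $\Gamma_\eta$ is unitary. We show that *for every state, and for either amplitude $Z$ in (17), there is a $\chi\in L^2$ such that*

$$\lim_{\eta\to\infty}\big\|e^{i\eta}Z-\Gamma_\eta\,e^{-ih\ln\eta}\chi\big\|=0. \tag{23}$$

By the remark after (17), $\chi_{\rm e}$ and $\chi_{\rm c}$ cannot both vanish.

The difficulty is to exclude a part of the state that approaches $x=0$ more slowly than $\eta^{-1/2}$. We do so with a bounded observable that is almost conserved.

**Step 1: cutoffs.** Fix a smooth, compactly supported $b(x)\in[0,1]$, equal to 1 near $x=0$, and set $X=bY$. Let $v$ be smooth and compactly supported, with $v=U-\omega^2x^2$ on the support of $b$. Then $|v|\le C\min(x^2,|x|^3)$ and $|v_x|\le Cx^2$. With $B_0=-\eta^{-2}\partial_x^2+\omega^2x^2$ and $B_1=B_0+v$,

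$$X''+(1+B_1)X=j,\qquad j=-\eta^{-2}(2b_xY_x+b_{xx}Y)-SX. \tag{24}$$

We have $\|Y_x\|\le C\eta$, and $b_x$ vanishes near the origin. Hence $\|j\|\le C/\eta$, and $j=xj_1+j_2$ with $\|j_1\|\le C/\eta$ and $\|j_2\|\le C\eta^{-1-c}$ for some $c>0$.

Let $A=(yp+py)/4$. Then $\Gamma_\eta'=i\Gamma_\eta A/\eta$ and $h=\frac12(p^2+\omega^2y^2)+A$. It follows that $\mathcal U=\Gamma_\eta e^{-ih\ln\eta}$ solves $i\mathcal U'=\frac12B_0\,\mathcal U$. For $M\ge1$, define

$$F_0=(1+h/M)^{-1},\qquad F=\Gamma_\eta F_0\Gamma_\eta^{-1}=\mathcal UF_0\,\mathcal U^{-1},\qquad\delta=M/\eta .$$

Then $0\le F\le1$ and $i[B_0,F]=-2F'$. For $\delta\le1$, with constants independent of $M$,

$$\begin{gathered}\|xF\|\le C\delta^{1/2},\qquad\|B_1F\|\le C\delta,\qquad\|B_1'F\|+\|B_1F'\|\le C\delta/\eta,\\ \|F'\|\le C/\eta,\qquad\|F''\|\le C/\eta^2,\qquad\|[v,F]\|\le C\delta^{1/2}/\eta,\qquad1-F\le CB_0/\delta.\end{gathered} \tag{25}$$

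To verify (25), write $y$ and $p$ in terms of the ladder operators of $h$. This gives $\|\Pi F_0\|\le CM^{d/2}$ for any fixed polynomial $\Pi(y,p)$ of degree $d\le2$, which proves the bounds on $xF$, $B_1F$ and $B_1'F$. Next,

$$F'=i\eta^{-1}\Gamma_\eta[A,F_0]\Gamma_\eta^{-1},\qquad[A,F_0]=-M^{-1}F_0[A,h]F_0,$$

and $[A,h]$ is quadratic. This proves the bounds involving $F'$, and one more commutation proves the bound on $F''$. Similarly $[v,F_0]=-\frac i{2M}F_0\{v_y,p+y/2\}F_0$ with $|v_y|\le C\eta^{-3/2}y^2$, so its norm is at most $CM^{1/2}\eta^{-3/2}$. The last bound follows from $1-F_0\le h/M\le C(p^2+\omega^2y^2)/M$.

In particular, $\|Fj\|\le C(\delta^{1/2}\eta^{-1}+\eta^{-1-c})$.

**Step 2: almost conservation.** The function $z=X+iX'$ obeys $z'=-iz-iB_1X+ij$. Put $J=\frac12\{F,B_1\}$. Splitting $FB_1=J+\frac12[F,B_1]$, we find

$$\big(\langle z,Fz\rangle+\langle X,JX\rangle\big)'=\langle z,F'z\rangle+\mathrm{Re}\langle z,i[B_1,F]X\rangle+\langle X,J'X\rangle+2\,\mathrm{Re}\langle z,iFj\rangle .$$

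Insert $i[B_1,F]=-2F'+i[v,F]$ and $2X=z+\bar z$. The term $\langle z,F'z\rangle$ cancels, and the right-hand side becomes

$$-\mathrm{Re}\,K+O\big(\delta^{1/2}\eta^{-1}+\eta^{-1-c}\big),\qquad K=\langle z,F'\bar z\rangle .$$

The equation for $z$ and (25) give $K'=2iK+O(\delta/\eta)$. Hence $\mathrm{Re}\,K=\frac12\mathrm{Im}\,K'+O(\delta/\eta)$. Both $K$ and $\langle X,JX\rangle$ are $O(\delta)$. Integration therefore yields, for $\eta_2\ge\eta_1\ge M$,

$$\big|\langle z,Fz\rangle(\eta_2)-\langle z,Fz\rangle(\eta_1)\big|\le C\big[(M/\eta_1)^{1/2}+\eta_1^{-c}\big]. \tag{26}$$

**Step 3: no escape to high oscillator levels.** Consider the sum of non-negative terms

$$\Delta=E-\langle z,Fz\rangle=\langle Y,BY\rangle+\int(1-b^2)(Y^2+Y'^2)\,dx+\langle z,(1-F)z\rangle .$$

Fix $\delta_0\in(0,1)$, set $M=\delta_0\eta_1$, average over $[\eta_1,2\eta_1]$ and let $\eta_1\to\infty$.

The first term is at most $CD+\int UY^2dx$. Its average tends to zero by (18) and $U(0)=0$. The second term tends to zero by (18).

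The third term is at most $2\langle X,(1-F)X\rangle+2\langle X',(1-F)X'\rangle$. Since $x^2\le CU$ on the support of $b$, both $\langle X,B_0X\rangle$ and $\langle X,B_1X\rangle$ are at most $C\langle Y,BY\rangle$. By (25), the average of $\langle X,(1-F)X\rangle$ then tends to zero. For the part in $X'$, Eq. (24) gives

$$\langle X',(1-F)X'\rangle=\big(\mathrm{Re}\langle X',(1-F)X\rangle\big)'+\langle X,(1-F)X\rangle+\langle X,B_1X\rangle+O(\delta+\eta^{-1}).$$

Altogether, $[\![\Delta]\!]_{\eta_1}\le C\delta_0$ for large $\eta_1$, so $\Delta\le C\delta_0$ at some time in $[\eta_1,2\eta_1]$. Afterwards $E$ cannot increase, and (26) controls $\langle z,Fz\rangle$. Thus for each $\delta_0$ there is a fixed $M$ such that

$$\limsup_{\eta\to\infty}\|(1-F)z\|^2\le\limsup_{\eta\to\infty}\Delta\le C\delta_0^{1/2}. \tag{27}$$

**Step 4: convergence.** Let $\zeta_0$ be an eigenfunction of $h$, and put $\zeta=\mathcal U\zeta_0$ and $\Phi=e^{-i\eta}\zeta$. Then

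$$\Phi''+(1+B_1)\Phi=e^{-i\eta}(\zeta''+v\zeta),$$

which has norm $O(\eta^{-3/2})$. Also $\langle\Phi,j\rangle=O(\eta^{-3/2}+\eta^{-1-c})$. The Wronskian

$$i\langle\Phi,X'\rangle-i\langle\Phi',X\rangle=\langle\zeta_0,e^{i\eta}\,\mathcal U^{-1}z\rangle+O(1/\eta)$$

therefore has an integrable derivative, and converges.

It follows that the bounded family $\varphi=e^{i\eta}\,\mathcal U^{-1}z$ converges weakly. Since $F_0$ is compact, $F_0\varphi$ converges in norm. By (27), $\varphi-F_0\varphi$ can be made arbitrarily small at late times, so $\varphi$ itself converges in norm. Finally, $\|Y+iY'-z\|\to0$ by (18). This proves (23).

### D. The volume at a given value of the clock

We now return to the model (8) and to the clock $\xi$. For either amplitude, and at any point in the future of the initial slice, define

$$P(\alpha|\xi)=\int_{-\infty}^{x(\alpha,\xi)}\big|Z\big(\eta(\alpha,\xi),\tilde x\big)\big|^2d\tilde x, \tag{28}$$

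where integration over $\beta_\pm$ and $\phi$ is understood. By (17) and current conservation, the increment of $P_{\rm e}-P_{\rm c}$ between two values of $\alpha$ is exactly the Klein–Gordon flux through that segment of the surface $\xi=\text{const}$. This flux is the usual WDW distribution of the volume at a given clock reading [2, 12].

Let $\alpha_*(\xi)$ and $T_*(\xi)$ be the values of $\alpha$ and $T$ where that surface meets $x=0$. From (10),

$$\alpha_*=-\frac sg\ln\xi+\text{const},\qquad T_*=-\frac L{2g}\ln\xi+\text{const},\qquad\sigma(\xi)\equiv\frac\mu g\,e^{-T_*/2}\propto\xi^{L/4g}. \tag{29}$$

As in [4], the universe expands as $\xi\to0$.

**Main result.** *Assume (8). For every state and every $\varepsilon>0$, as $\xi\to0$,*

$$P_{\rm e}-P_{\rm c}\to\begin{cases}0&\text{uniformly for }\alpha\le\alpha_*(\xi)-\varepsilon,\\ Q&\text{uniformly for }\alpha\ge\alpha_*(\xi)+\varepsilon.\end{cases} \tag{30}$$

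*If also $\omega>1/2$, and $\nu>1$ for any additional fluid, then for each branch*

$$\sup_\alpha\Big|P(\alpha|\xi)-\int_{-\infty}^\alpha|\psi(\tilde\alpha,\xi)|^2d\tilde\alpha\Big|\to0,\qquad\psi(\alpha,\xi)=\frac1{\sqrt\sigma}\big(e^{-ihT_*}\chi\big)\Big(\frac{\alpha-\alpha_*}\sigma\Big). \tag{31}$$

*Proof.* At fixed $\xi$ we have $x=g(\alpha-\alpha_*)/\mu$ and $T=T_*+2\kappa x$, with $\kappa=(s-g)/2g>0$. Fix a large $T_1$.

On the part of the line with $T\le T_1$, we have $x\to-\infty$ uniformly as $\xi\to0$. Both $P$ and the integral in (31) tend to zero there. On the part with $T\ge T_1$, the error in (30) is at most the energy in $|x|\ge g\varepsilon/\mu$, which is small by (18). This proves (30).

For (31), let $I(T,y)=\int_{-\infty}^y|e^{-ihT}\chi|^2d\tilde y$. This function is periodic in $T$ and uniformly continuous, and it reaches its limits at $y\to\pm\infty$ uniformly in $T$. By (23), $P$ is uniformly close to $I(T,y)$ for $T\ge T_1$, where $y=e^{T/2}x$. We must compare it with $I(T_*,y_*)$, where $y_*=(\alpha-\alpha_*)/\sigma=e^{-\kappa x}y$.

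Fix a large $r$. If $|y_*|\le r$, then $x\to0$, so $T-T_*$ and $y-y_*$ tend to zero. If $|y_*|>r$, then $y$ has the sign of $y_*$. Treating $|x|\le1$ and $|x|>1$ separately gives $|y|\ge\min(e^{-\kappa}r,e^{T_1/2})$, so both values of $I$ are close to the same limit. This proves (31). ∎

Equation (31) shows that a positive density, evolving unitarily in $\xi$, emerges on each branch without being assumed. In the variable $(\alpha-\alpha_*)/\sigma$ this density is periodic in $\ln\xi$, with period $4\pi g/(L\Omega)$. On a branch with $\chi\ne0$, the central interval containing any fixed fraction of the probability therefore has length between $C^{-1}\sigma$ and $C\sigma$. The exponent in (29) is sharp for every state.

For radiation, $\omega^2=4-24/(s-2)^2$. Condition (8) becomes $1<n<(4+\sqrt6)/5$, and $\omega>1/2$ becomes $s>2+\sqrt{32/5}$, that is $n<1.283\ldots$ In this range

$$\sigma\propto\xi^{(s-2)/8}\propto a_*^{-(2-n)/2n},\qquad a_*=e^{\alpha_*/2}.$$

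For example, $n=6/5$ gives $\Omega=3/2$ and $\sigma\propto\xi^{1/2}\propto a_*^{-1/3}$.

### E. The role of inflation

For $g<n$ the scaling solution accelerates, so the main result already covers power-law inflation. A thermal bath may be added to the inflating fluid, since its exponent $\nu=2s(2-g)/L$ exceeds 1 precisely when $g<n$. We now turn to a true cosmological constant, $\rho=\rho_\Lambda>0$.

**Negligible potential.** This is the setting of [4, 5]. Since $R=dV/d\xi=0$, it has no de Sitter phase. The late classical solution is $a\propto t^{1/2}$, $\xi\propto a^4$, as in extended inflation with vanishing Brans–Dicke parameter [13]. A decreasing clock must therefore turn around, which an expansion in $\rho_\Lambda$ cannot describe.

Take $T=(3\alpha+\tau)/2+\text{const}$ and $x=\alpha-\tau/2$. The operator in (4) becomes $\frac54(\partial_T^2-\partial_x^2)$, and we obtain (11) with $U\equiv0$. The anisotropies have $\nu=2$, and $\phi$ has $\nu=6/5$. We show that *for every state and either branch there is a $\chi\in L^2$ such that*

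$$\lim_{\eta\to\infty}\|e^{i\eta}Z-\chi\|=0,\qquad\lim_{\xi\to\infty}\ \sup_\alpha\Big|P(\alpha|\xi)-\int_{-\infty}^{\alpha-\frac12\ln\xi}|\chi|^2dx\Big|=0. \tag{32}$$

Estimate (21) still holds. Given $\varepsilon$, we may thus choose $b$ with $\int(1-b^2)\mathcal E\,dx\le\varepsilon$ at all times. In subsection C we now put

$$\omega=v=0,\qquad F=(1-\partial_x^2/M)^{-1},\qquad\delta=M/\eta^2 .$$

Then $F'=[B_0,F]=0$, $\|B_0F\|\le\delta$, $\|B_0'F\|\le2\delta/\eta$ and $1-F\le B_0/\delta$. Writing $b_xY_x=(b_xY)_x-b_{xx}Y$ and using $\|F\partial_x\|\le M^{1/2}$, we recover the previous bound on $\|Fj\|$.

Step 2 now gives (26) with $M/\eta_1^2$ in place of $M/\eta_1$. Step 3, with $M=\delta_0\eta_1^2$, gives (27) with an additional $\varepsilon$ on the right. At late times $Y+iY'$ is therefore arbitrarily close to its image under a compact operator $Fb$.

For smooth, compactly supported $\zeta_0$ we have $\|B\zeta_0\|=O(\eta^{-6/5})$, so the Wronskian of $Y$ with $e^{-i\eta}\zeta_0$ converges. As in Step 4, the first limit in (32) follows. The second follows from it, because at fixed $\xi$ we have $T=\frac32x+\frac54\tau+\text{const}$, so that $x\to-\infty$ wherever $T$ stays bounded.

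The joint distribution of $\alpha-\frac12\ln\xi$, $\beta_\pm$ and $\phi$ thus freezes. This proves the arrest of spreading suggested in [4], and extends it to Bianchi I, where the first-order analysis of [5] did not find it. The limit is an $L^2$ profile, however, so the width never reaches zero.

**Full potential.** Suppose that $\mathcal V=(V/6+\rho_\Lambda)/\xi^2$ is smooth on $\xi>0$, and that its only critical point is a positive minimum $\xi_*$. This is a de Sitter point. With $T=\frac32(\alpha+\tau)+\text{const}$ and $x=\frac32\ln(\xi/\xi_*)$, we obtain (11) and (14) with $U=\mathcal V/\mathcal V(\xi_*)-1$. The anisotropies and $\phi$ have $\nu=2$, and radiation has $\nu=4/3$.

By (18), every state concentrates at $\xi_*$. This is a quantum analogue, for these models, of the classical no-hair theorem [14]. For the Starobinsky Lagrangian $f=R+R^2/6m^2$ [15], we have $V=\frac32m^2(\xi-1)^2$. With $\ell=4\rho_\Lambda/m^2$,

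$$\xi_*=1+\ell,\qquad U=\frac{(1-e^{-2x/3})^2}{\ell},\qquad\omega=\frac m{3H},\qquad H^2=\rho_\Lambda. \tag{33}$$

Concentration holds for all $m$. For $m>3H/2$, Eq. (23) shows that the width in $\ln\xi$ is exactly of order $a^{-3/2}$. In this case the clock itself becomes sharp and stops, so it can no longer label the volume.

## VI. Concluding remarks

The classicalization proposed in [4] does occur in metric $f(R)$ cosmology, and it is stronger than the numerical evidence indicated. Its origin lies in terms that were previously neglected. Without potentials, unitary evolution changes the width only by a bounded amount. A cosmological constant alone freezes it. The $R^n$ potential together with a fluid in the range (8) drives it to zero for every state, with the sharp law (31) when $\omega>1/2$.

These results concern spatially flat minisuperspace models with the factor ordering (4), and we obtain no rate when $\omega\le1/2$. Widths in Sec. V are measured by quantiles, and we make no claim about second moments. The amount of fluid $\rho_0$ is a fixed parameter, so the quantity that becomes sharp is the volume per unit of conserved entropy or particle number. We do not claim that pure $R^n$ gravity describes the present universe.

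Since the proofs depend only on the normal form (11) and the stated conditions on $U$ and $S$, they apply to any minisuperspace model that can be written in that form. Bianchi IX is not covered, because its curvature potential has no definite sign and depends on the anisotropies. Whether a comparable localization takes place there remains open.
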